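\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\mr}{\mathrm{minrk}_2}
\newcommand{\tb}{\mathrm{tb}}
\DeclareMathOperator{\aff}{aff}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{{\bf The Price of Task-based Embedded Index Coding}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In {\em embedded index coding}, each of $n$ parties wants one bit and knows some of the bits wanted by the others, and the parties broadcast to one another until all demands are met. A code is {\em task-based} if each party listens to a single broadcaster. Haviv showed that when the side information graph has minrank $k$, task-based codes of length $O(k^2)$ exist, and that length $\Omega(k^2)$ is needed for certain graphs on about $4^k$ vertices.

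We strengthen this result in two ways. First, we determine the worst case exactly: over all side information maps of minrank $k$, not necessarily symmetric, the largest optimal length of a linear task-based code is $\binom{k+1}{2}+1$ for every $k$. Second, we show that a quadratic gap already occurs on undirected graphs with $k^{2+\epsilon}$ vertices, for every fixed $\epsilon>0$, and that it cannot occur on undirected graphs with $O(k^2)$ vertices. On undirected graphs with $n$ vertices, the task-based restriction costs a factor of $n^{1/2-o(1)}$ in the worst case.
\end{abstract}

\section{Introduction}

The {\em index coding} problem of Birk and Kol~\cite{BirkKol} concerns $n$ receivers, the $i$th of which wants a bit $x_i$ and already knows some of the other bits. This knowledge is recorded in a side information digraph $G$, with an arc $(i,j)$ whenever the $i$th receiver knows $x_j$. Undirected graphs describe the case of symmetric knowledge. A sender who knows all the bits has to satisfy all the receivers by one short broadcast. Bar-Yossef, Birk, Jayram, and Kol~\cite{BBJK} proved that the optimal length of a linear solution over $\Fset_2$ is the minrank $\mr(G)$.

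In {\em embedded index coding}, proposed by Porter and Wootters~\cite{PW} with distributed computation in mind, there is no central sender. The receivers broadcast functions of their own side information, and one pays for the total length. This is possible exactly when every vertex of $G$ has an in-neighbor, in which case we call $G$ {\em admissible}. Decentralization by itself is cheap, as $2\cdot\mr(G)$ bits always suffice~\cite{PW}. Porter and Wootters also considered {\em task-based} codes, in which each receiver decodes from its side information and the broadcast of just one sender, and so is unaffected by the failures of the others. We write $\tb(G)$ for the smallest length of a linear task-based code for $G$.

Haviv~\cite{Haviv} showed that this restriction can be expensive. He proved that every admissible undirected graph of minrank $k$ satisfies $\tb(G)\le k(k+1)$, and that the complement $\overline{G_k}$ of a graph defined by Peeters~\cite{Peeters} has minrank $k$ and $\tb(\overline{G_k})=\Theta(k^2)$. His spectral argument gives the lower bound $(1/64-o(1))k^2$. Two questions remain. One is the true worst-case length. The other is the size of the network needed for a quadratic loss. Since $\overline{G_k}$ has $n=\Theta(4^k)$ vertices, the loss that it exhibits is only a factor of $\Theta(\log n)$.

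\subsection{Our Contribution}

We begin with a sharper upper bound, which holds for all side information maps.

\begin{proposition}\label{prop:upper}
Every admissible digraph $G$ with $\mr(G)=k$ satisfies $\tb(G)\le\binom{k+1}{2}+1$.
\end{proposition}

Our first main result says that this bound is attained for every $k$.

\begin{theorem}\label{thm:exact}
For every $k\ge1$ there is an admissible digraph $G$ with $\mr(G)=k$ and
\[\tb(G)=\binom{k+1}{2}+1.\]
\end{theorem}

For $k\ge3$ our extremal digraphs are not symmetric. In the undirected case, we find the asymptotic value of $\tb$ on the graphs used in~\cite{Haviv}. This places the optimal leading constant for undirected graphs between $1/4$ and $1/2$, and we do not determine it.

\begin{theorem}\label{thm:peeters}
For $k\ge2$, $\tb(\overline{G_k})=k^2/4+O(k\log k)$.
\end{theorem}

Our second main result reduces the number of vertices in the theorem of~\cite{Haviv} from exponential to nearly quadratic.

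\begin{theorem}\label{thm:small}
For every $0<\epsilon\le1$ and every $k\ge2$ there is an admissible undirected graph $G$ on at most $k^{2+\epsilon}$ vertices with $\mr(G)=k$ and $\tb(G)\ge2^{-24/\epsilon}\cdot k^2$.
\end{theorem}

The exponent $2$ is optimal, because $\tb(G)$ never exceeds the number of vertices. One might hope to dispense with $\epsilon$ as well, but this is impossible.

\begin{theorem}\label{thm:converse}
For every $\delta>0$ there is $c>0$ such that, for all sufficiently large $k$, every admissible undirected graph $G$ with $\mr(G)=k$ and $\tb(G)\ge\delta k^2$ has at least $k^2\cdot2^{c(\log k)^{1/3}}$ vertices.
\end{theorem}

The same arguments give the exponent of the loss in terms of the number of receivers.

\begin{theorem}\label{thm:ratio}
Let $g(n)$ be the maximum of $\tb(G)/\mr(G)$ over the admissible undirected graphs on $n$ vertices. Then
\[\sqrt n\cdot2^{-O(\sqrt{\log n})}\le g(n)\le O\big(\sqrt n/(\log n)^{1/5}\big).\]
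\end{theorem}

The key to Theorem~\ref{thm:exact} is a bound, proved by affine geometry over $\Fset_2$, on the number of receivers that one sender can satisfy with $r$ bits. For Theorem~\ref{thm:small} we use explicit graphs that have low minrank although all their neighborhoods have small chromatic number. The lower bound for these graphs holds for non-linear codes too.

\subsection{Related Work}

Minrank was introduced by Haemers~\cite{Haemers} as a bound on the Shannon capacity. The graphs $G_k$ of~\cite{Peeters} characterize it through homomorphisms, and a directed form of this characterization appears in~\cite{EJ}. Theorem~\ref{thm:exact} uses the natural directed analogue of $\overline{G_k}$. The proofs of Theorems~\ref{thm:exact} and~\ref{thm:peeters} take from~\cite{Haviv} the idea of counting the vertices orthogonal to the senders with the heaviest tasks. They replace the spectral estimates of~\cite{Haviv} by bounds on unions of cliques. For Theorem~\ref{thm:peeters} we need that the cliques of $\overline{G_k}$ have size at most $2^{(1+o(1))k}$. This is due to Alon (see~\cite{CH,Haviv}), and we include a proof of an explicit version.

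The graphs behind Theorem~\ref{thm:small} are $q$-ary relatives of those of Frankl and Wilson~\cite{FW} (see also~\cite{Frankl}). Bounding the minrank of such graphs by low-degree polynomials is a known method~\cite{Alon,LS}. Our contribution is to combine it with a coloring of the neighborhoods. Theorem~\ref{thm:converse} relies on an independence bound of Bansal, Gupta, and Guruganesh~\cite{BGG}, which builds on work of Shearer~\cite{Shearer}.

Some polynomial gaps are implicit in work on triangle-free graphs, for which $\tb(G)$ equals the number $n$ of vertices. Such graphs can have minrank $n^{1-\Omega(1)}$ over $\Fset_2$~\cite{GH}, and Lu, Wu, and Zhou~\cite{LWZ} recently gave examples of minrank $O(n^{3/4})$. Similarly, Codenotti, Pudl\'ak, and Resta~\cite{CPR} constructed digraphs of minrank $O(n^{2/3})$ with no transitive triangles. The last two bounds yield ratios of order $n^{1/4}$ and $n^{1/3}$ respectively, and neither yields a quadratic gap.

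\subsection{Outline}

Section~\ref{sec:prelim} fixes the notation and lists the known results that we use. Section~\ref{sec:proofs} contains the proofs, in the order of the statements above, followed by the extension to non-linear codes. Section~\ref{sec:remarks} describes what is left open.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$. Digraphs have no loops, and an undirected edge is regarded as a pair of opposite arcs. The out-neighborhood of a vertex $x$ is $N(x)$, and $G[U]$ is the subgraph induced by $U$. A set of vertices is a {\em clique} if every two of its members are joined in both directions, and it is {\em acyclic} if it induces no directed cycle. The independence number of $G$ is $\alpha(G)$.

\paragraph{Index coding.}

\begin{definition}
A matrix $M$ over $\Fset_2$, with rows and columns indexed by the vertices of $G$, {\em represents} $G$ if its diagonal entries are $1$ and its other nonzero entries lie on arcs of $G$. The least rank of such a matrix is $\mr(G)$. By the minrank of a vertex set $U$ we mean $\mr(G[U])$.
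\end{definition}

We use a few standard facts. The minrank of vertex sets is monotone and subadditive, and minrank is additive on disjoint unions of digraphs. An acyclic set $U$ has minrank $|U|$, since its representing matrices are triangular in a suitable order. A nonempty clique has minrank $1$. A set of minrank $r$ is a union of fewer than $2^r$ cliques, since vertices with equal rows in a representing matrix form a clique.

\begin{definition}
In a {\em task-based code} for $G$, each vertex broadcasts a possibly empty string of fixed length, determined by the bits of its out-neighbors. Each vertex is assigned in advance to one sender, and must recover its own bit from that sender's string and its side information. The {\em length} of the code is the total length of the strings. The code is {\em linear} if all encoding and decoding maps are linear over $\Fset_2$.
\end{definition}

A vertex can only be assigned to a sender that knows its bit. Thus a task-based code defines a {\em neighborhood partition}, that is, a partition of the vertices into nonempty parts $N_1,\ldots,N_m$ with $N_i\subseteq N(x_i)$ for distinct senders $x_1,\ldots,x_m$. Once the bits outside $N_i$ are set to zero, the broadcast of $x_i$ is an index code for $G[N_i]$. Conversely, $x_i$ can transmit any such code. By~\cite{BBJK}, this gives the following.

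\begin{lemma}[\cite{PW}]\label{lemma:partition}
For an admissible digraph $G$, $\tb(G)$ is the least value of $\sum_i\mr(G[N_i])$ over the neighborhood partitions of $G$.
\end{lemma}

We say that $x$ can {\em serve} a set $N\subseteq N(x)$ at {\em cost} $\mr(G[N])$. By monotonicity and subadditivity, the total cost of any cover of the vertices by served sets is an upper bound on $\tb(G)$, even if senders repeat. In an admissible digraph, a single vertex can be served at cost $1$.

\paragraph{Pairs of vectors.}
Let
\[V_k=\{(u,v)\in\Fset_2^k\times\Fset_2^k \mid \ip uv=1\}.\]
For $X\subseteq\Fset_2^k$, let $\aff X$ be its affine hull, and put $F(X)=\{u\mid\ip uv=1\text{ for all }v\in X\}$. If $X$ and $F(X)$ are nonempty, then $0\notin\aff X$, so the linear span of $X$ has size $2|\aff X|$. Since $F(X)$ is a coset of the orthogonal complement of this span, we then have
\begin{equation}\label{eq:polar}
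F(X)=F(\aff X)\qquad\text{and}\qquad|F(X)|=\frac{2^{k-1}}{|\aff X|}.
\end{equation}

\paragraph{Two known inequalities.}
The first is the weak majorization inequality of Tomi\'c and Weyl.

\begin{lemma}[see~\cite{MOA}]\label{lemma:major}
Let $s_1\ge\cdots\ge s_m\ge0$ and $s'_1\ge\cdots\ge s'_m\ge0$ satisfy $\sum_{i\le t}s_i\le\sum_{i\le t}s'_i$ for all $t\le m$. Then $\sum_iw(s_i)\le\sum_iw(s'_i)$ for every increasing convex function $w$ on $[0,\infty)$.
\end{lemma}

\begin{theorem}[{\cite[Theorem~1.2]{BGG}}]\label{thm:BGG}
There is an absolute constant $c_0>0$ such that for every $s\ge3$, every $K_s$-free undirected graph $G$ on $n$ vertices with maximum degree $\Delta\ge2$ satisfies
\[\alpha(G)\ge c_0\cdot\frac n\Delta\cdot\sqrt{\frac{\log\Delta}{\log s}}.\]
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:upper}}

\begin{proof}
Put $f(k)=\binom{k+1}{2}+1$, and let $M$ be a matrix of rank $k$ that represents $G$. Let $C$ be a strongly connected component of the digraph formed by the nonzero off-diagonal entries of $M$, and let $k_C\ge1$ be the rank of the submatrix $M[C,C]$. We show that $C$ can be served at total cost at most $f(k_C)$.

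Set $U_0=C$ and choose any $x_1\in C$. Given $x_i$, put $U_i=\{y\in U_{i-1}\mid M_{x_i,y}=0\}$. Since $x_1\notin U_1$, this is a proper subset of $C$. If it is nonempty, strong connectivity lets us choose $x_{i+1}\in C\setminus U_i$ with $M_{x_{i+1},y}=1$ for some $y\in U_i$.

The row of $x_i$ vanishes on $U_i$ but not on $U_{i-1}$, so $M[C,U_i]$ has smaller rank than $M[C,U_{i-1}]$. Hence the process ends after at most $k_C$ steps, and $x_i$ can serve $U_{i-1}\setminus(U_i\cup\{x_i\})$ at cost at most $k_C-i+1$. As $x_i\notin U_{i-1}$ for $i\ge2$, the only vertex of $C$ left over is $x_1$, which we serve at cost $1$. The total is at most $f(k_C)$.

In a suitable order of the components $M$ is block triangular, so $\sum_Ck_C\le k$. Moreover, $f(a+b)-f(a)-f(b)=ab-1\ge0$ for all $a,b\ge1$. Therefore $\tb(G)\le\sum_Cf(k_C)\le f(k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

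\paragraph{The Digraph Family $D_k$.}
The digraph $D_k$ has vertex set $V_k$, and it has an arc from $(u,v)$ to a different vertex $(u',v')$ if $\ip u{v'}=1$. The matrix of these inner products represents $D_k$ and has rank at most $k$. The $k$ vertices $(e,e)$, with $e$ a standard basis vector, form an independent set. Hence $\mr(D_k)=k$. Vertices with the same second coordinate form a clique of size $2^{k-1}$, so $D_k$ is admissible for $k\ge2$.

Define the {\em weight} of $N\subseteq V_k$ by $\mu(N)=|N|/2^{k-1}$. For $X\subseteq\Fset_2^k$, let $V(X)$ be the set of vertices whose second coordinate lies in $X$. Thus $\mu(V(X))=|X\setminus\{0\}|$.

Our first goal is to bound the weight that one sender can serve at cost $r$. Counting cliques gives the bound $2^r-1$, which is too weak for an exact result. We improve on it by showing that the cliques involved are either small or overlap substantially.

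Fix a nonzero vector $z$ and let $H_z=\{v\mid\ip zv=1\}$. For $X\subseteq H_z$, consider the clique $R(X)=F(X)\times X$, and write $\rho(X)=\mu(R(X))$. Since $z\in F(X)$, it follows from~\eqref{eq:polar} that $\rho(X)=|X|/|\aff X|\le1$ for nonempty $X$.

\begin{lemma}\label{lemma:three}
Let $X,Y,Z\subseteq H_z$ be sets, each contained in the union of the other two. Suppose that $\rho(X)>5/8$, that $Y\neq\emptyset$, and that $|\aff Y|\le|\aff X|$. Then the set
\[S=\big(R(Y)\cup R(Z)\big)\setminus R(\aff X)\]
has weight at most $5/4$.
\end{lemma}

\begin{proof}
We may assume that $Z\ne\emptyset$. Denote the three affine hulls by $A_X,A_Y,A_Z$, and let $A$ be the affine hull of $X\cup Y=X\cup Z=Y\cup Z$. If $A_Y=A$, then $R(Y)=F(A)\times Y\subseteq R(A_X)\cup R(Z)$, so $\mu(S)\le1$. The same holds if $A_Z=A$. We may thus assume that neither $A_Y$ nor $A_Z$ contains $A_X$.

Put $p=|A_X\cap A_Y|/|A_X|$ and $p'=|A_X\cap A_Z|/|A_X|$. Both belong to $\{0,\frac12,\frac14,\frac18,\ldots\}$, and $p+p'\ge\rho(X)>5/8$. So one of them is $1/2$, and the other is $1/2$ or $1/4$. In particular both intersections are nonempty, and the dimension formula gives $|A_Y|=p|A|$ and $|A_Z|=p'|A|$.

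Let $Q=Y\setminus A_X=Z\setminus A_X$, and put $\sigma=|A_X|/|A|$ and $\tau=|Q|/|A|$. The assumption $|A_Y|\le|A_X|$ says that $\sigma\ge p$. Since $Q$ lies in both $A_Y\setminus A_X$ and $A_Z\setminus A_X$, we have
\[\tau\le(1-\sigma)\min(p,p').\]
Also, $Y\subseteq(A_X\cap A_Y)\cup Q$ gives $\rho(Y)\le\sigma+\tau/p$, and likewise $\rho(Z)\le\sigma+\tau/p'$.

A pair $(u,v)\in S$ with $u\in F(A)$ must have $v\in Q$, so by~\eqref{eq:polar} these pairs have weight at most $\tau$. The pairs of $R(Y)$ with $u\notin F(A)$ have weight $(1-p)\rho(Y)$, and those of $R(Z)$ have weight $(1-p')\rho(Z)$. Adding up,
\[\mu(S)\le(2-p-p')\,\sigma+\Big(\frac1p+\frac1{p'}-1\Big)\tau.\]
If $p=p'=1/2$, this is $\sigma+3\tau\le(3-\sigma)/2\le5/4$, because $\sigma\ge1/2$. Otherwise it is $\frac54\sigma+5\tau\le5/4$, because $\tau\le(1-\sigma)/4$.
\end{proof}

Define $w(0)=0$ and $w(r)=\frac58\cdot2^r-\frac14$ for integers $r\ge1$. The successive differences of $w$ are $1,\frac54,\frac52,5,\ldots$, so its piecewise linear extension is increasing and convex.

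\begin{lemma}\label{lemma:capacity}
If $N\subseteq V(H_z)$ has minrank $r\ge1$ in $D_k$, then $\mu(N)\le w(r)$.
\end{lemma}

\begin{proof}
Write the vertices of $N$ as $x=(u_x,v_x)$, and factor a representing matrix of rank $r$ as $M_{x,y}=\ip{a_x}{b_y}$ with $a_x,b_y\in\Fset_2^r$. For every nonzero $a\in\Fset_2^r$, put
\[X_a=\{v_y\mid y\in N,\ \ip a{b_y}=1\}\subseteq H_z.\]
We have $M_{x,x}=1$, and $M_{x,y}=1$ implies $\ip{u_x}{v_y}=1$. Hence $x\in R(X_{a_x})$ for every $x\in N$, so the sets $R(X_a)$ cover $N$. If $\rho(X_a)\le5/8$ for all $a$, then $\mu(N)\le\frac58(2^r-1)\le w(r)$.

Otherwise, among the vectors $a$ with $\rho(X_a)>5/8$, choose one that maximizes $|\aff X_a|$. The other nonzero vectors split into $2^{r-1}-1$ pairs $\{a',a'+a\}$. We claim that for each pair, the part of $R(X_{a'})\cup R(X_{a'+a})$ outside $R(\aff X_a)$ has weight at most $5/4$. This is clear if both cliques have weight at most $5/8$. If, say, $\rho(X_{a'})>5/8$, then $|\aff X_{a'}|\le|\aff X_a|$ by the choice of $a$. By linearity, each of $X_a,X_{a'},X_{a'+a}$ lies in the union of the other two, so Lemma~\ref{lemma:three} applies. As $R(\aff X_a)$ has weight $1$, we obtain $\mu(N)\le1+\frac54(2^{r-1}-1)=w(r)$.
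\end{proof}

The next lemma handles sets that contain all the vertices over a coset.

\begin{lemma}\label{lemma:coset}
Let $B\subseteq\Fset_2^k$ be a subspace of dimension $\ell$, let $e\notin B$, and let $B'$ be the span of $B$ and $e$. Suppose that $N\supseteq V(e+B)$, and that $N$ contains an acyclic set of $t\ge0$ vertices whose second coordinates are linearly independent modulo $B'$. Then $N$ has minrank at least $\ell+1+t$.
\end{lemma}

\begin{proof}
Choose a basis $v_0,\ldots,v_\ell$ of $B'$ inside $e+B$. Together with the $t$ given second coordinates, it forms a linearly independent family. Choose $u_i$ that has inner product $1$ with $v_i$ and $0$ with all other members of the family. The vertices $(u_i,v_i)$ belong to $N$, and they send no arcs to each other or to the $t$ given vertices. Adding them therefore gives an acyclic set of size $\ell+1+t$.
\end{proof}

We now sort the parts of a neighborhood partition by cost and examine them from the cheapest upwards.

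\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For $k\le2$, a union of $k$ disjoint edges has minrank $k$ and $\tb=2k=\binom{k+1}2+1$. Let $k\ge3$. By Proposition~\ref{prop:upper}, it suffices to show that $\tb(D_k)>\binom{k+1}2$.

Let $N_1,\ldots,N_m$ be a neighborhood partition of $D_k$, with minranks $r_1\ge\cdots\ge r_m\ge1$. Let $z_i$ be the first coordinate of the sender of $N_i$, so that $N_i\subseteq V(H_{z_i})$. No nonzero vector is orthogonal to all the $z_i$, hence $m\ge k$. For $0\le j\le k$, define
\[B_j=\{z_1,\ldots,z_{k-j}\}^\perp,\qquad T_j=\bigcup_{i>k-j}N_i,\qquad \xi_j=\sum_{i>k-j}r_i-\binom{j+1}2.\]
Since $\dim B_j\ge j$ and $V(B_j)\subseteq T_j$, we have
\begin{equation}\label{eq:tail}
\mu(T_j)\ge2^j-1.
\end{equation}
Call $j$ {\em tight} if equality holds, or equivalently, if $\dim B_j=j$ and $T_j=V(B_j)$. We prove by induction on $j$ that
\begin{quote}
$(*)$\quad $\xi_j\ge0$; if $\xi_j=0$ then $j$ is tight; and if $\xi_j=0$ and $j\ge3$ then $\xi_{j-1}=0$.
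\end{quote}
This is clear for $j=0$. Let $j\ge1$, and assume that $\xi_j\le0$, since otherwise $(*)$ holds trivially. Note that
\begin{equation}\label{eq:step}
r_{k-j+1}=j+\xi_j-\xi_{j-1}.
\end{equation}

Suppose first that $\xi_{j-1}=0$, so that $j-1$ is tight. As $B_{j-1}$ has codimension at most $1$ in $B_j$, we get $\dim B_j=j$. The part $N_{k-j+1}$ contains all the vertices over the coset $B_j\setminus B_{j-1}$. Lemma~\ref{lemma:coset} with $t=0$ gives $r_{k-j+1}\ge j$, so $\xi_j=0$ and $r_{k-j+1}=j$. The same lemma with $t=1$ now gives $N_{k-j+1}\subseteq V(B_j)$. Thus $j$ is tight, and $(*)$ holds.

Suppose next that $\xi_{j-1}>0$. By~\eqref{eq:step}, every part inside $T_j$ has minrank at most $j-1$, and in particular $j\ge2$. If $j=2$, then $T_2$ consists of $3+\xi_2$ parts of minrank $1$, each of weight at most $w(1)=1$. So~\eqref{eq:tail} shows that $\xi_2=0$ and that $2$ is tight, as required.

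It remains to reach a contradiction when $\xi_{j-1}>0$ and $j\ge3$. Let $\ell<j$ be the largest index with $\xi_\ell=0$. If there is none, put $\ell=-1$ and $T_{-1}=\emptyset$. Since $\xi_{j-1}-\xi_{j-2}=r_{k-j+2}-(j-1)\le0$, we have $\xi_{j-2}>0$, and so $\ell\le j-3$.

\medskip\noindent{\em Case 1: $\ell\le j-4$.}
Let $s_1\ge s_2\ge\cdots$ be the minranks of the parts inside $T_j\setminus T_\ell$. Their sum is at most $\sum_{i=\ell+1}^ji$. For $1\le t<j-\ell$ we have $\xi_{j-t}\ge1$, so
\[s_1+\cdots+s_t=\xi_j-\xi_{j-t}+\sum_{i=j-t+1}^ji\le-1+\sum_{i=j-t+1}^ji.\]
After padding with zeros, we can therefore apply Lemma~\ref{lemma:major} with the sequence obtained from $(j,j-1,\ldots,\ell+1)$ by decreasing its first term by $1$ and increasing its last term by $1$. Together with Lemma~\ref{lemma:capacity}, this gives
\[\mu(T_j\setminus T_\ell)\le w(j-1)+w(\ell+2)+\sum_{i=\ell+2}^{j-1}w(i)=\frac{15}{16}\cdot2^j-\frac{j-\ell}4\le\frac{15}{16}\cdot2^j-1.\]
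Either $\ell$ is tight or $\ell=-1$, and in both cases $\mu(T_\ell)<2^\ell\le2^j/16$. This contradicts~\eqref{eq:tail}.

\medskip\noindent{\em Case 2: $\ell=j-3$.}
Here $T_j\setminus T_\ell$ consists of three parts. Since $\ell$ is tight, $\dim B_j=j$, and the inner products with the three corresponding vectors $z_i$ identify $B_j/B_\ell$ with $\Fset_2^3$. Denote the cosets by $C_{000},\ldots,C_{111}$ accordingly. The three parts cover $V(B_j\setminus B_\ell)$, whose weight is $7\cdot2^\ell$. We obtain a contradiction by showing that each of them covers weight at most $2\cdot2^\ell$ of this set.

By symmetry, consider the part $N$ that corresponds to the first coordinate. It contains $V(C_{100})$, which the other two parts cannot meet. Its other vertices in $V(B_j)$ lie over $C_{110}$, $C_{101}$, and $C_{111}$. Vectors from two different cosets among these three are linearly independent modulo the span of $C_{100}$. As $N$ has minrank at most $j-1=\ell+2$, Lemma~\ref{lemma:coset} with $t=2$ shows that vertices of $N$ over two different such cosets are joined in both directions.

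Suppose that $N$ has vertices over exactly $h$ of the three cosets, and fix one vertex over each. For a vertex $(u,v)\in N$ over one of them, $u$ has inner product $1$ with $v$ and with the second coordinates of the $h-1$ vertices fixed over the others. These $h$ vectors are linearly independent, because $110,101,111$ are. Thus each $v$ admits at most $2^{k-h}$ vectors $u$, and the weight of $N$ over the three cosets is at most $h\cdot2^{1-h}\cdot2^\ell\le2^\ell$. Adding the weight $2^\ell$ of $V(C_{100})$ gives the claimed bound.

\medskip
This proves $(*)$, and in particular $\xi_k\ge0$. If $\xi_k=0$, then $\xi_{k-1}=0$, so $T_{k-1}=V(z_1^\perp)$ and $N_1=V(H_{z_1})$. But then the sender of $N_1$ belongs to $N_1$, although no vertex is its own out-neighbor. Hence $\xi_k\ge1$, and Lemma~\ref{lemma:partition} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:peeters}}

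The graph $\overline{G_k}$ is the underlying undirected graph of $D_k$. That is, distinct $(u,v),(u',v')\in V_k$ are adjacent if $\ip u{v'}=1$ or $\ip{u'}v=1$. It is represented by the same matrix as $D_k$. We start with the explicit version of Alon's bound.

\begin{lemma}\label{lemma:clique}
Every clique of $\overline{G_k}$ has at most $k2^k$ vertices.
\end{lemma}

\begin{proof}
Write the clique as $\bigcup_{i=1}^m\{u_i\}\times X_i$, with distinct $u_i$ and $|X_1|\ge\cdots\ge|X_m|\ge1$. Note that $m<2^k$. For $i\ne j$ we have $u_i\in F(X_j)$ or $u_j\in F(X_i)$, as otherwise two of the vertices would be non-adjacent. Also, $u_i\in F(X_i)$. By averaging over the first $i$ indices, some $j\le i$ satisfies $|F(X_j)|\ge(i+1)/2$. Then~\eqref{eq:polar} gives $|X_i|\le|X_j|\le2^k/(i+1)$. The sum of these bounds is at most $2^k\ln(2^k)\le k2^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peeters}]
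For the lower bound, take a neighborhood partition with minranks $r_1\ge\cdots\ge r_m$. We may assume that $m\le k^2$. By Lemma~\ref{lemma:clique}, a part of minrank $r$ has at most $k2^{k+r}$ vertices.

Let $0\le j\le(k-1)/2$. Let $W_1$ and $W_2$ be the orthogonal complements of the second and the first coordinates, respectively, of the first $\min(j,m)$ senders. Both have dimension at least $k-j$. Every $u\in W_1\setminus W_2^\perp$ has inner product $1$ with half of $W_2$. So, as in~\cite{Haviv}, the number of vertices in $W_1\times W_2$ is at least $(2^{k-j}-2^j)2^{k-j-1}\ge2^{2k-2j-2}$. None of them is adjacent to those senders. Hence $m>j$ and $k^3\cdot2^{k+r_{j+1}}\ge2^{2k-2j-2}$, that is,
\[r_{j+1}\ge k-2j-3\log k-2.\]
Summing over $j$ gives $\sum_ir_i\ge k^2/4-O(k\log k)$.

For the upper bound, write $k=2h+c$ with $c\in\{1,2\}$, and denote the standard basis by $e_1,\ldots,e_h$, $f_1,\ldots,f_h$, $g_1,\ldots,g_c$. Use as senders first the vertices $(g_i,g_i)$, and then $x_i=(g_1+e_i,g_1+f_i)$ for $i=1,\ldots,h$. Serve the senders themselves separately, at total cost $h+c$, and let each sender in turn serve its remaining neighbors.

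After the turn of $x_i$ (or, for $i=0$, just before that of $x_1$), every remaining vertex $(u,v)$ has $u$ orthogonal to $g_1,\ldots,g_c,f_1,\ldots,f_i$ and $v$ orthogonal to $g_1,\ldots,g_c,e_1,\ldots,e_i$. Only $2(h-i)$ coordinates then contribute to the products $\ip u{v'}$, so the remaining set has minrank at most $2(h-i)$. In particular, it is empty for $i=h$. The total cost is at most $h+c+ck+h(h+1)=k^2/4+O(k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

\paragraph{The Graph Family $\Gamma_{d,q}$.}
Let $q\ge2$, and let $d\ge1$ be such that $d+1$ is a power of $2$. The vertices of $\Gamma_{d,q}$ are the words in $\{1,\ldots,q\}^{2d+1}$, and two words are adjacent if they agree in exactly $d$ coordinates. This graph has no isolated vertices. We write $L=\binom{2d+1}d$, and note that $3\le L\le4^d$.

\begin{claim}\label{claim:rank}
$q^d\le\alpha(\Gamma_{d,q})\le\mr(\Gamma_{d,q})\le Lq^d$.
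\end{claim}

\begin{proof}
The $q^d$ words with a given prefix of length $d+1$ form an independent set. For a set $T$ of $d$ coordinates, let $M^T$ be the matrix whose $(x,y)$ entry indicates whether $x$ and $y$ agree on $T$. It has rank $q^d$, so $M=\sum_TM^T$ has rank at most $Lq^d$ over $\Fset_2$. If $x$ and $y$ agree in exactly $j$ coordinates, then $M_{x,y}=\binom jd\bmod2$. By Lucas' theorem, $\binom jd$ is odd exactly when $j\equiv d\pmod{d+1}$, which here means $j=d$ or $j=2d+1$. Thus $M$ represents $\Gamma_{d,q}$.
\end{proof}

\begin{lemma}\label{lemma:local}
Every neighborhood partition $N_1,\ldots,N_m$ of $\Gamma_{d,q}$ satisfies $\sum_i\alpha(\Gamma_{d,q}[N_i])\ge q^{2d}/L$. In particular, $\tb(\Gamma_{d,q})\ge q^{2d}/L$.
\end{lemma}

\begin{proof}
Fix a word $x$. Color each $y\in N(x)$ by the set $T$ of the $d$ coordinates on which it agrees with $x$, together with the letter of $y$ in the first coordinate outside $T$. There are at most $Lq$ colors. Two words of the same color agree in at least $d+1$ coordinates, so they are not adjacent. Hence every $N\subseteq N(x)$ contains an independent set of size at least $|N|/(Lq)$. Since $\sum_i|N_i|=q^{2d+1}$, the first assertion follows, and the second follows from Lemma~\ref{lemma:partition}.
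\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Choose $d$ such that $d+1$ is a power of $2$ and $1/\epsilon\le d\le3/\epsilon$. If $k<2^dL\le8^d$, take $k$ disjoint edges. This graph has $2k\le k^2$ vertices, minrank $k$, and $\tb=2k\ge8^{-d}k^2$, as needed.

Otherwise put $q=\lfloor(k/L)^{1/d}\rfloor\ge2$. By Claim~\ref{claim:rank}, the minrank of $\Gamma_{d,q}$ is at most $k$. Add disjoint edges to it until the minrank is exactly $k$, and call the result $G$. Since $k\ge6$, the number of its vertices is at most $(k/3)^{2+1/d}+2k\le k^{2+\epsilon}$. The new vertices cannot serve the old ones. Using Lemma~\ref{lemma:local} and $q\ge\frac12(k/L)^{1/d}$, we get
\[\tb(G)\ge\frac{q^{2d}}L\ge\frac{k^2}{4^dL^3}\ge2^{-8d}k^2\ge2^{-24/\epsilon}k^2.\qedhere\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:converse} and~\ref{thm:ratio}}

Both proofs use the following bound. The idea is that large cliques are cheap to serve, while a graph of low minrank without large cliques has a vertex of high degree.

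\begin{proposition}\label{prop:greedy}
Let $G$ be an admissible undirected graph on $n$ vertices with $\mr(G)=k$, and let $s\ge3$ be an integer such that $h=n/(sk)\ge4$. Then, with an absolute implied constant,
\[\tb(G)\le\frac{3n}s+k+O\Big(k^2\cdot\frac{(\log s)^{3/2}}{\sqrt{\log h}}\Big).\]
\end{proposition}

\begin{proof}
We serve the vertices in three phases, and let $U$ denote the set of vertices not yet served. As long as $U$ contains a clique of size $s$, we serve it at cost $2$: one of its members serves the others, and is served by one of them. This phase costs at most $2n/s$, and afterwards $G[U]$ is $K_s$-free.

Next, as long as $|U|>n/s$, a vertex of maximum degree $\Delta$ in $G[U]$ serves its neighbors in $U$, at cost at most $k$. Since $|U|/(\Delta+1)\le\alpha(G[U])\le k$, we have $\Delta\ge h-1\ge\sqrt h$. Theorem~\ref{thm:BGG} then gives
\[\Delta\ge\frac{\lambda|U|}k,\qquad\text{where}\qquad\lambda=c_0\sqrt{\frac{\log h}{2\log s}}.\]
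Each step thus multiplies $|U|$ by at most $e^{-\lambda/k}$. There are at most $1+(k\ln s)/\lambda$ steps, of total cost at most $k+(k^2\ln s)/\lambda$.

Finally, we serve the at most $n/s$ remaining vertices one by one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $n$ be the number of vertices, so that $n\ge\tb(G)\ge\delta k^2$. Put $s=\lceil6n/(\delta k^2)\rceil$. Then $6\le s\le7n/(\delta k^2)$ and $n/(sk)\ge\delta k/7$. For large $k$, Proposition~\ref{prop:greedy} gives
\[\delta k^2\le\frac{\delta k^2}2+k+O\Big(k^2\cdot\frac{(\log s)^{3/2}}{\sqrt{\log k}}\Big).\]
Hence $\log s=\Omega\big((\delta^2\log k)^{1/3}\big)$, and the theorem follows from $n\ge\delta k^2s/7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
We may assume that $n$ is large. For the lower bound, choose $d=\Theta(\sqrt{\log n})$ with $d+1$ a power of $2$, and put $q=\lfloor(n-2)^{1/(2d+1)}\rfloor$. Let $G$ be the disjoint union of $\Gamma_{d,q}$ and a clique on $n-q^{2d+1}\ge2$ vertices. By Claim~\ref{claim:rank} and Lemma~\ref{lemma:local},
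\[\frac{\tb(G)}{\mr(G)}\ge\frac{q^{2d}/L}{Lq^d+1}\ge\frac{q^d}{2L^2}\ge2^{-5d-1}(n-2)^{\frac12-\frac1{4d+2}}=\sqrt n\cdot2^{-O(\sqrt{\log n})}.\]

For the upper bound, let $G$ have $n$ vertices and minrank $k$, and put $g=\tb(G)/k$. We have $g\le n/k$, and $g\le2k$ by Proposition~\ref{prop:upper}. If $k\ge n^{2/3}$, then $g\le n^{1/3}$. Otherwise, Proposition~\ref{prop:greedy} with $s=\lceil\log n\rceil$ gives $g\le3n/(sk)+1+\eta k$, where $\eta=O\big((\log\log n)^{3/2}/\sqrt{\log n}\big)$. Multiplying by $g$, we get $g^2\le6n/s+g+\eta n$. Therefore $g=O\big(\sqrt n/(\log n)^{1/5}\big)$.
\end{proof}

\subsection{Task-based Non-linear Index Coding}

Lemma~\ref{lemma:local} is a statement about independent sets. As in~\cite{Haviv}, this makes the quadratic gap valid for arbitrary encoding and decoding functions. It also allows messages of any length.

\begin{proposition}
Suppose that each vertex of $\Gamma_{d,q}$ wants a message of $t$ bits. Then the optimal length of a centralized index code is between $tq^d$ and $Ltq^d$, whereas every task-based code, linear or not, has length at least $tq^{2d}/L$.
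\end{proposition}

\begin{proof}
Suppose that all the members of an independent set $I$ decode from the same broadcast. Once the messages outside $I$ are fixed, this broadcast determines the messages of $I$, so it has at least $t|I|$ bits. The two lower bounds now follow from Claim~\ref{claim:rank} and from Lemma~\ref{lemma:local}, applied to the neighborhood partition defined by the code. For the upper bound, use an optimal linear index code on each of the $t$ bit positions.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

\begin{itemize}
\item Proposition~\ref{prop:upper} and Theorem~\ref{thm:exact} settle the worst case for general side information maps. For symmetric maps, our bounds are $k^2/4-O(k\log k)$ and $\binom{k+1}2+1$. In $\overline{G_k}$, well-chosen senders reduce the rank bound for the remaining vertices by $2$ at each step. We do not know whether every undirected graph admits a comparable saving.

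\item By Theorems~\ref{thm:small} and~\ref{thm:converse}, a quadratic gap is possible on undirected graphs with $k^{2+\epsilon}$ vertices, and impossible with $k^2\cdot2^{o((\log k)^{1/3})}$ vertices. It remains open whether $\tb(G)\ge\delta k^2$ forces $k^{2+c}$ vertices for some $c=c(\delta)>0$.
\end{itemize}

\end{document}
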